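# A short proof of the Collins–Firester existence theorem for free boundary Monge–Ampère equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins and Firester solved a general class of free boundary Monge–Ampère equations under three alternative sets of structural hypotheses. We give a short proof covering all three. Their compactness analysis is replaced by one inequality, and the equation follows from a direct first variation. The proof needs fewer hypotheses. It also gives an explicit threshold for the parameter, which is sharp for exponential nonlinearities.

## 1. The theorem and what is new

### 1.1 The problem

We use the following data throughout.

- $P\subset\mathbb R^n$ is a bounded open convex set containing $0$.
- $h>0$ is integrable on $P$. Put $H=\int_Ph$ and $dm=H^{-1}h\,1_P\,dy$.
- $f$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$. Put $F(s)=\int_0^sf$ for $s\ge0$, and $F(s)=0$ for $s<0$.
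- $g$ is continuous, positive and nonincreasing on $(0,\infty)$, and $G'=g$.

To $v\in C(\overline P)$ we associate
$$u(x)=\max_{y\in\overline P}\big(x\cdot y-v(y)\big),\qquad \Omega=\{u<0\},\qquad I(v)=\int_{\mathbb R^n}F(-u)\,dx .$$
If $v>0$, we also put $J(v)=G^{-1}\big(\int G(v)\,dm\big)$.

Write $v^\star=y\cdot\nabla v-v$. Given $\Lambda>0$, the problem is
$$\det D^2v=\frac{g(v)\,h}{\lambda f(-v^\star)}\ \text{ in }P,\qquad v^\star=0\ \text{ on }\partial P,\qquad \lambda=\frac{H\,g(J(v))}{\Lambda\, I(v)}.\tag{1}$$
A *solution* is a positive convex $v\in C^1(\overline P)$, with $v^\star<0$ in $P$, that satisfies (1) in the Alexandrov sense. The free boundary is $\partial\Omega$.

### 1.2 The known result

Collins, Tong and Yau [CTY] solved the equation for $h=1$, $f(s)=s^k$ and $g(s)=s^{-n-2}$. Collins and Firester [CF] treated general data, under the following hypotheses.

**(A1)** The measure $m$ is *doubling*: $m(p+E)\le C\,m(p+\frac12E)$ for every $p$ in its support and every ellipsoid $E$ centered at $0$.

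**(A2)** The density $h$ has a *vanishing order* $\sigma\ge0$. That is, each $p\in\partial P$ is the apex of a truncated open cone in $P$, of fixed shape, on which $h(y)\ge c|y-p|^\sigma$.

**(F)** $F$ is convex, and $F(s)\asymp s^\gamma$ on $(0,1]$.

**(G)** For some $\nu\ge\sigma$, we have $s^{1-n-\nu}\lesssim -G(s)\lesssim s^{-n-\nu}$ on $(0,1]$ and $\int_0^1G(s)s^{n+\nu-1}ds=-\infty$.

Their three cases are as follows, with $O(\cdot)$ referring to $s\to\infty$.

**(H1)** $g$ is constant and $\log F(s)=O(s)$.

**(H2)** (G) holds with $\nu\le\gamma$, $G(1)=0$, and $G(\infty)=\infty$. Moreover $\log F(s)=O\big(G^{-1}(\theta G(\theta s))\big)$ for every $\theta\in(0,1)$.

**(H3)** (G) holds with $\nu<\gamma$. For some $\beta_2\ge\beta_1\ge0$, we have $s^{-n-\beta_2}\lesssim-G(s)\lesssim s^{-n-\beta_1}$ on $[1,\infty)$. Moreover $\int_1^\infty|G(s)|s^{n-1}ds<\infty$ and $\log F(s)=O\big(s^{(n+\beta_1)/(n+\beta_2)}\big)$.

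The *strong* version of each case has $o$ in place of $O$.

**Theorem A** ([CF, Theorems 1.4 and 1.5]). *Assume (A1), (A2), (F) and one of (H1)–(H3). In cases (H2) and (H3), let $h$ be bounded near $0$. There is $\Lambda_0\ge0$, depending only on the structural data, such that for every $\Lambda>\Lambda_0$:*

1. *Under (H1), problem (1) has a solution in $C^{1,\alpha}(\overline P)$, for some $\alpha>0$, if and only if $\int y\,dm=0$.*
2. *Under (H2) or (H3), problem (1) has a solution in $C^{1,\alpha}(\overline P)$ for some $\alpha>0$.*

*In the strong cases one may take $\Lambda_0=0$.*

This statement corrects one misprint and makes two tacit assumptions of [CF] explicit.

- The formula for $\lambda$ is printed there with $g(G(J))$. The factor comes from $(G^{-1})'(G(J))=1/g(J)$, and $g(G(J))$ is undefined under (H3).
- Condition (F) is listed there only under (H2) and (H3), but the proof of their Proposition 4.3 also uses it under (H1).
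- The proof of their Proposition 3.2 uses an upper bound for $h$ on all of $P$. We need one only near $0$.

Section 4 shows that the theorem is false if either tacit assumption is simply omitted.

To my knowledge, the proof in [CF] is the only previous proof of Theorem A. The later existence results in [CFT1, CFT2] concern homogeneous transport between cones.

### 1.3 What is new

We prove a more general theorem, and deduce Theorem A from it in Section 3. Put
$$\Lambda_0=\limsup_{t\to\infty}\frac1t\log\frac{F(t)}{g(t)},\qquad \kappa=\limsup_{a\to0^+}\ F(a)\int_{a/2}^1t^ng(t)\,dt .$$
Both numbers lie in $[0,\infty]$.

**Theorem B.** *Let $\Lambda>\Lambda_0$. Assume either*

**(L)** *$g$ is constant and $\int y\,dm=0$,*

*or the following three conditions, together called* **(S)**:

- **(S1)** *$m(Q)\le M|Q|$ for some $M$ and all ellipsoids $Q$ centered at $0$;*
- **(S2)** *$\int G(L|y-p|)\,dm(y)=-\infty$ for all $p\in\partial P$ and $L>0$;*
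- **(S3)** *either $\kappa=0$, or $\kappa<\infty$ and $G(\infty)=\infty$.*

*Then there is a positive convex Lipschitz function $v$ on $\overline P$ such that, with $\lambda$ as in (1),*
$$\lambda\int_\Omega\varphi(\nabla u)\,f(-u)\,dx=\int_P\varphi\, g(v)\,h\,dy\qquad\text{for all }\varphi\in C(\overline P).\tag{2}$$
*If also $m$ is doubling and $f(s)\asymp s^{\gamma-1}$ near $0$ for some $\gamma\ge1$, then $v\in C^{1,\alpha}(\overline P)$ for some $\alpha>0$, and $v$ solves (1).*

The threshold $\Lambda_0$ is independent of $n$, $P$ and $h$, and $F$ need not be convex. The proof is simpler than that of [CF] in three ways.

1. **One estimate.** Inequality (5) below has a free level $T$, and two choices of $T$ give compactness. This replaces the cone decomposition and six-case estimate of [CF, Proposition 3.2], and the case analysis of [CF, Proposition 3.3].
2. **No constraint.** We minimize a translation-invariant functional on an open subset of $C(\overline P)$, and center only the minimizer. The uniform normalization estimate [CF, Proposition 4.1] is not needed.
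3. **A direct first variation.** The tangent-line inequality for $G$ gives (2). This replaces the renormalization of competitors [CF, Lemmas 4.2 and 4.3] and the argument by Kantorovich duality.

Several ingredients are borrowed. The energy and the optimization over translations come from [CTY, CF]; the latter device is familiar from the $L_p$ Minkowski problem [CW]. The trimming in §2.1 is from [CTY, Lemma 4]. Bounding $v$ below by a support function and using John's ellipsoid appears in [CTY, §3] for $G=-s^{-n-1}$. Varying through all continuous functions is Alexandrov's method, used for Legendre transforms in [Ga, BB]. We prove everything we use from these sources.

Apart from textbook facts, we quote two results. Both are also used in [CF].

**John's theorem** [Jo]. *For every convex body $K\subset\mathbb R^n$ there are a point $x_1$ and an ellipsoid $E$ centered at $0$ with $x_1+E\subset K\subset x_1+nE$.*

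**Regularity of transport** [JS, Theorem 1.1 and Corollary 2.5]. *Let $X,Y$ be bounded open convex sets. Let $\mu,\mu'$ be doubling measures of equal finite mass, given by positive densities on $X$ and $Y$. Then the optimal map for the quadratic cost from $\mu$ to $\mu'$ belongs to $C^\alpha(\overline X)$ for some $\alpha>0$.*

Recall that a gradient of a convex function pushing $\mu$ to $\mu'$ is this optimal map [Br]. The regularity theorem enters only after (2) has been proved, in the same role as in [CF].

## 2. Proof of Theorem B

### 2.1 The energy

Fix $r,R>0$ with $B_r\subset P\subset B_R$. For $v\in C(\overline P)$ put $v_x(y)=v(y)-x\cdot y$, so that
$$-u(x)=\min_{\overline P}v_x .$$
The function $u$ is convex and $R$-Lipschitz, and $u(x)\ge r|x|-\max v$. The map $v\mapsto u$ does not increase uniform distances. Hence
$$\mathcal V=\{v\in C(\overline P):\Omega\ne\emptyset\}$$
is open, and it contains the positive constants. For $v\in\mathcal V$, the set $\Omega$ is bounded, open and convex, and $\partial\Omega=\{u=0\}$. Define
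$$a=\max(-u),\qquad j=j(v)=\sup_{x\in\Omega}J(v_x),\qquad \mathcal E(v)=\Lambda j(v)-\log I(v).$$
Let $x_0$ be a minimum point of $u$. Then $v_{x_0}\ge a$, and we have
$$0<a\le j<\infty,\qquad 0<I(v)\le F(a)|\Omega|,\qquad B_{a/R}(x_0)\subset\Omega.\tag{3}$$

We will minimize $\mathcal E$ on $\mathcal V$. Two operations do not increase it.

*Translation.* Replacing $v$ by $v_x$ translates $u$ and $\Omega$, and leaves $\mathcal E$ unchanged.

*Trimming.* Put $\tilde v(y)=\max_{x\in\overline\Omega}(x\cdot y-u(x))$. Then $\tilde v\le v$, so $\tilde u\ge u$. For $x\in\overline\Omega$ we have $\tilde v_x\ge-u(x)$, so $\tilde u(x)=u(x)$. Thus $\Omega$, $u|_{\overline\Omega}$ and $I$ are unchanged, while $j$ does not increase. The function $\tilde v$ is convex and $\tilde v(0)=a$. It is $D$-Lipschitz if $\Omega\subset B_D$.

### 2.2 The estimate

Let $v\in\mathcal V$, and take $x_1+E\subset\overline\Omega\subset x_1+nE$ from John's theorem. Write $\phi_E(y)=\max_{e\in E}e\cdot y$. Since $v_{x_1+e}\ge0$ for every $e\in E$, we have $v_{x_1}\ge\phi_E$. The midpoint $z=(x_0+x_1)/2\in\Omega$ therefore satisfies
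$$v_z\ge\tfrac12(a+\phi_E).\tag{4}$$

**Lemma 1.** *Assume (S1), and put $C_0=M(2n)^n|B_1|^2$. For all $v\in\mathcal V$ and $T>j$,*
$$|\Omega|\,\big(G(T)-G(j)\big)\le C_0\int_{a/2}^Tt^ng(t)\,dt.\tag{5}$$

*Proof.* By (4), the set $\{v_z<t\}$ is empty for $t\le a/2$. For larger $t$ it lies in the ellipsoid $\{\phi_E<2t\}$, which has volume $(2t)^n|B_1|^2/|E|$. Since $|\Omega|\le n^n|E|$, we get $m\{v_z<t\}\le C_0t^n/|\Omega|$. By Fubini's theorem,
$$G(T)-G(j)\le\int\big(G(T)-G(v_z)\big)_+dm=\int_0^Tg(t)\,m\{v_z<t\}\,dt\le\frac{C_0}{|\Omega|}\int_{a/2}^Tt^ng(t)\,dt.\qquad\square$$

### 2.3 Compactness

**Lemma 2.** *For each $A\in\mathbb R$, the diameter of $\Omega$ is bounded on $\{v\in\mathcal V:\mathcal E(v)\le A\}$.*

*Proof.* Constants below are independent of $v$. The energy bound says that
$$I(v)\ge e^{\Lambda j-A}\ge e^{-A}.\tag{6}$$

*Case (L).* Let $e$ be a longest semiaxis vector of $E$. By (4),
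$$j=\int v_z\,dm\ge\tfrac12\int|e\cdot y|\,dm\ge c|e|\ge\frac c{2n}\operatorname{diam}\Omega,$$
where $c=\frac12\min_{|\omega|=1}\int|\omega\cdot y|\,dm>0$. Now (3) and (6) give $e^{\Lambda j-A}\le Cj^nF(j)$. Since $\Lambda>\Lambda_0$, this bounds $j$, and hence the diameter.

*Case (S).* First take $T=j+1$ in (5). Since $G(T)-G(j)\ge g(T)$,
$$|\Omega|\le\frac{C_0}{g(j+1)}\int_{a/2}^{j+1}t^ng(t)\,dt.\tag{7}$$
Because $\kappa<\infty$, the function $F(a)\int_{a/2}^1t^ng\,dt$ is bounded above on $(0,\infty)$; it is negative for $a>2$. Also $F(a)\int_1^Tt^ng\,dt\le g(1)T^{n+1}F(T)$, and $T^{n+1}F(T)\ge F(1)>0$. So (3), (6) and (7) give
$$e^{\Lambda(T-1)-A}\le F(a)|\Omega|\le C\,T^{n+1}\frac{F(T)}{g(T)}.$$
Since $\Lambda>\Lambda_0$, we conclude that $j\le j_*$ for a constant $j_*$.

Next fix any $T>j_*$. Multiplying (5) by $F(a)$ and using (3) and (6) gives
$$e^{-A}\big(G(T)-G(j_*)\big)\le C_0F(a)\int_{a/2}^Tt^ng(t)\,dt.$$
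Suppose $a$ could be arbitrarily small. Since $F(0)=0$, we would obtain
$$0<G(T)-G(j_*)\le e^AC_0\,\kappa\qquad\text{for every }T>j_*.$$
This contradicts either alternative in (S3). So $a$ is bounded below by a positive constant, and then (7) bounds $|\Omega|$.

Finally, let $x\in\Omega$. By (3), $\Omega$ contains a cone of height $|x-x_0|$ over an $(n-1)$-ball of radius $a/R$. The volume bound therefore bounds $|x-x_0|$. $\square$

### 2.4 A centered minimizer

**Lemma 3.** *The functional $\mathcal E$ has a minimizer $v\in\mathcal V$ that is positive, convex and Lipschitz, and satisfies*
$$j(v)=J(v),\qquad\int y\,g(v)\,dm=0.\tag{8}$$

*Proof.* Take a minimizing sequence $v_k$ with $\mathcal E(v_k)\le A$. Translate so that $0\in\Omega_k$, and trim. By Lemma 2, all $\Omega_k$ lie in one ball $B_D$. Thus the $v_k$ are convex and $D$-Lipschitz, and $0<v_k(0)=a_k\le RD$ by (3).

By Arzelà–Ascoli, a subsequence converges uniformly to some $v$. Then $u_k\to u$ uniformly, so $I(v)=\lim I(v_k)\ge e^{-A}$ and $v\in\mathcal V$. Each $x\in\Omega$ lies in $\Omega_k$ for large $k$, and
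$$J(v_x)=\lim J\big((v_k)_x\big)\le\liminf j(v_k).$$
Hence $v$ is a minimizer. Trim it, so that $v=\tilde v$.

Consider the $C^1$ function $\Phi(x)=\int G(v_x)\,dm$ on $\Omega$. It suffices to show that $\Phi$ attains its maximum at some $x\in\Omega$. Indeed, $\nabla\Phi(x)=-\int y\,g(v_x)\,dm$ then vanishes, and $v_x$ is the required minimizer.

In case (L), $\Phi$ is constant. In case (S), we show that $\Phi$ tends to $-\infty$ at each $x\in\partial\Omega$. Since $u(x)=0$, there is $q\in\overline P$ with $v_x(q)=0$. Here $q\ne0$, because $v(0)=a>0$. The definition of $u$ gives
$$(\xi-x)\cdot q\le u(\xi)\le0\qquad\text{for all }\xi\in\overline\Omega.$$
This remains true when $q$ is replaced by its multiple $p=sq\in\partial P$, where $s\ge1$. Since $v=\tilde v$, it follows that $v_x(p)\le0$. Hence $v_x(y)\le L|y-p|$ for some $L>0$. By monotone convergence and (S2),
$$\Phi(x')\le\int G\big(L|y-p|+R|x'-x|\big)\,dm(y)\longrightarrow-\infty\qquad\text{as }\Omega\ni x'\to x.\qquad\square$$

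### 2.5 The first variation

Let $v$ be given by Lemma 3, and let $\varphi\in C(\overline P)$. For small $|\varepsilon|$, the function $v^\varepsilon=v+\varepsilon\varphi$ lies in $\mathcal V$. Write $u^\varepsilon$ for its transform.

Suppose $u$ is differentiable at $x$, as it is almost everywhere. Every minimum point of $v_x$ is a subgradient of $u$ at $x$, so $y_0=\nabla u(x)$ is the only one. By compactness, minimum points $y_\varepsilon$ of $v^\varepsilon_x$ converge to $y_0$. Moreover,
$$-\varepsilon\varphi(y_0)\le u^\varepsilon(x)-u(x)\le-\varepsilon\varphi(y_\varepsilon).$$
Thus $\partial_\varepsilon u^\varepsilon(x)|_{\varepsilon=0}=-\varphi(\nabla u(x))$.

The function $F$ is locally Lipschitz and is $C^1$ away from $0$. The set $\{u=0\}$ is null, and all $F(-u^\varepsilon)$ vanish outside a fixed ball. Dominated convergence gives
$$\frac d{d\varepsilon}\Big|_{0}I(v^\varepsilon)=\int_\Omega\varphi(\nabla u)f(-u)\,dx.$$

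We do not need to differentiate $j$. Whenever $v^\varepsilon_x>0$, concavity of $G$ gives
$$G(v^\varepsilon_x)\le G(v)+g(v)\,(\varepsilon\varphi-x\cdot y).$$
On integration the term containing $x$ vanishes, by (8). Therefore, for small $|\varepsilon|$,
$$j(v^\varepsilon)\le\psi(\varepsilon):=G^{-1}\Big(G(J(v))+\varepsilon\int\varphi\,g(v)\,dm\Big),$$
with equality at $\varepsilon=0$. Since $v$ minimizes $\mathcal E$, the function $\Lambda\psi(\varepsilon)-\log I(v^\varepsilon)$ has a minimum at $0$. Its derivative vanishes there:
$$\frac{\Lambda}{g(J(v))}\int\varphi\,g(v)\,dm=\frac1{I(v)}\int_\Omega\varphi(\nabla u)f(-u)\,dx.$$
This is (2).

### 2.6 Regularity and the boundary condition

Identity (2) says that $\nabla u$ pushes $\mu=\lambda f(-u)1_\Omega\,dx$ to $\mu'=g(v)h1_P\,dy$. As $\mu'$ is absolutely continuous, for almost every $x\in\Omega$ the point $y=\nabla u(x)$ lies in $P$ and $v$ is differentiable there. Since $y$ minimizes $v_x$, we get $\nabla v(\nabla u(x))=x$. In particular, $\nabla v$ pushes $\mu'$ to $\mu$.

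Now assume that $m$ is doubling and $f(s)\asymp s^{\gamma-1}$ near $0$, hence on $(0,a]$. The measure $\mu'$ is doubling because $g(v)$ lies between positive constants. For $p\in\overline\Omega$ and $x\in\Omega$, convexity gives $-u(\frac{x+p}2)\ge-\frac12u(x)$. So the density of $\mu$ at $\frac{x+p}2$ is at least a fixed multiple of its density at $x$. A change of variables shows that $\mu$ is doubling (compare [LLMZ, §2.1]).

The regularity theorem, applied in both directions, gives $u\in C^{1,\alpha}(\overline\Omega)$ and $v\in C^{1,\alpha}(\overline P)$. By continuity, $\nabla v\circ\nabla u$ is the identity on $\overline\Omega$. The compact set $\nabla u(\overline\Omega)\subset\overline P$ has full $\mu'$-measure, so it equals $\overline P$. Thus $\nabla u$ and $\nabla v$ are inverse homeomorphisms between $\overline\Omega$ and $\overline P$.

By invariance of domain, they match interiors with interiors and boundaries with boundaries. Hence $v^\star=u\circ\nabla v$ is negative in $P$ and zero on $\partial P$. For every Borel set $B\subset P$,
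$$|\nabla v(B)|=\int_{\nabla v(B)}\frac{d\mu}{\lambda f(-u)}=\int_B\frac{g(v)\,h}{\lambda f(-v^\star)}\,dy.$$
This is (1) in the Alexandrov sense, and Theorem B is proved. $\square$

## 3. Deduction of Theorem A

We check the hypotheses of Theorem B, and then prove that the barycenter condition is necessary.

**Behavior of $f$.** Convexity gives $F(s)/s\le f(s)\le F(2s)/s$. So (F) implies $f(s)\asymp s^{\gamma-1}$ near $0$, and $\gamma\ge1$.

Under (H1) with $\int y\,dm=0$, we are in case (L). Under (H2) or (H3), we verify (S).

**(S1).** This is immediate if $h$ is bounded. Suppose only that $h$ is bounded on $B_\rho$. If $Q$ has semiaxes $\ell_i$, then $Q\cap P$ lies in the coaxial ellipsoid $Q'$ with semiaxes $\sqrt n\min(\ell_i,R)$. Fix $k\in\mathbb N$ with $2^{-k}\sqrt nR<\rho$. Doubling gives $m(Q)\le C^km(2^{-k}Q')\le M|Q|$.

**(S2).** The integrand is bounded above, and is nonpositive near $p$. On the cone in (A2) we have $h\ge c|y-p|^\nu$ near $p$, because $\nu\ge\sigma$. The tip of this cone contributes at most $c'\int_0^\delta G(Ls)s^{n+\nu-1}ds=-\infty$.

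**(S3).** For $t\le1$, concavity and (G) give $g(t)\le\frac2t\big(G(t)-G(t/2)\big)\le Ct^{-n-\nu-1}$. So for small $a$,
$$F(a)\int_{a/2}^1t^ng(t)\,dt\le Ca^\gamma\int_{a/2}^1t^{-\nu-1}dt.$$
If $\gamma>\nu$, this tends to $0$. If $\gamma=\nu$, it is bounded, since then $\nu\ge1$. The latter case occurs only under (H2), where $G(\infty)=\infty$.

**The threshold.** Let $b>0$ be an admissible constant in the bound on $\log F$ at infinity, taking $\theta=\frac12$ in (H2). We claim that $\Lambda_0\le3b$. In the strong cases $b$ can be arbitrarily small, so the claim gives $\Lambda_0=0$.

In each case $\log F(s)\le bs$ for large $s$. For (H2), this follows from $G^{-1}(\frac12G(s/2))\le s$ for $s\ge2$. It remains to show that $g(t)\ge e^{-2bt}$ for large $t$.

- Under (H1), $g$ is constant.
- Under (H2), put $s=e^{2bt}$. For large $t$ we have $F(s)\ge F(1)s\ge e^{bt}$, so $t\le G^{-1}(\frac12G(s/2))$. By concavity, $2G(t)\le G(s/2)\le G(t)+sg(t)$. Hence $g(t)\ge G(t)/s\ge e^{-2bt}$.
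- Under (H3), put $N=n+\beta_2$ and $s=t^{N+1}$. Then $sg(t)\ge G(s)-G(t)\ge ct^{-N}-Ct^{-N-1}$. So $g$ decays at most polynomially.

This proves all the existence assertions.

**Necessity under (H1).** Let $v$ be any solution. Since $u\circ\nabla v=v^\star<0$ in $P$, we have $\nabla v(P)\subset\Omega$. Conversely, let $x\in\Omega$ and let $y$ minimize $v_x$. Minimality along the segment $[0,y]$ gives $(\nabla v(y)-x)\cdot y\le0$, that is, $v^\star(y)\le u(x)<0$. Thus $y\in P$ and $x=\nabla v(y)$.

It follows that $\nabla u$ pushes Lebesgue measure on $\Omega$ to the Monge–Ampère measure $B\mapsto|\nabla v(B)|$ on $P$. Hence (1) implies (2). Taking $\varphi$ to be the coordinate functions, with $g$ constant, gives
$$g\int_Py\,h\,dy=\lambda\int_\Omega f(-u)\nabla u\,dx=-\lambda\int_{\mathbb R^n}\nabla\big(F(-u)\big)\,dx=0,$$
because $F(-u)$ is Lipschitz with compact support. Theorem A is proved. $\square$

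## 4. Three examples

These examples are not needed for the proof.

**The threshold is sharp for exponentials.** Let $F(s)=e^{bs}-1$ with $b>0$, and let $g=1$, so that $\Lambda_0=b$. Assume (A1) and $\int y\,dm=0$. For any solution, (2) with $\varphi=1$ reads $\Lambda I=bI+b|\Omega|$, which forces $\Lambda>b$ (compare [CF, Lemma 5.3]). So (1) is solvable exactly when $\Lambda>b$. In particular, the free boundary Kähler–Einstein equation of [CF, §5], solved there for sufficiently large $\Lambda$, is solvable exactly for $\Lambda>1$.

**Under (H1), a condition on $F$ near $0$ is needed.** Let $P=(-1,1)$, $h=g=1$ and $f(s)=e^{-1/s}$. For a solution, $w=v-yv'$ satisfies $(F(w))'=-y/\lambda$ and $w(\pm1)=0$. So $F(w)=(1-y^2)/(2\lambda)$. Since $F$ vanishes to infinite order at $0$, the function $w$ is not Hölder continuous at $\pm1$. Hence $v\notin C^{1,\alpha}(\overline P)$ for every $\alpha>0$.

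**The bound on $h$ near $0$ cannot be omitted.** Let $P=(-1,1)$, $F(s)=s$, $G(s)=-s^{-3/2}$ and $h=|y|^{-1/2}$, with $h(0)=1$. Then (A1), (A2), (F) and strong (H3) hold, with $\sigma=0$, $\gamma=1$ and $\nu=\beta_1=\beta_2=\frac12$. A solution would satisfy $\lambda v''=g(v)h$, and $v=yv'$ at $\pm1$. Since $(v'(v-yv'))'=v''(v-2yv')$, integration by parts would give
$$0=\int_{-1}^1g(v)(v-2yv')\,h\,dy=\frac12\int_{-1}^1v^{-3/2}h\,dy+2v(1)^{-3/2}+2v(-1)^{-3/2}>0.$$
So there is no solution for any $\lambda>0$.
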